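\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Chat{{\widehat{\mathbb C}}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\ssm{\smallsetminus}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}
\def\id{{\rm id}}
\newcommand\dfn[1]{\textbf{\textit{#1}}}

\title[Herman Rings with Few Poles]{Herman Rings with Few Poles:\\ the Two Pole Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 37F50, 30D05}

\begin{document}

\begin{abstract}
This note counts the cycles of Herman rings of a transcendental meromorphic
function with finitely many poles. If there is a single simple pole, then
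there is at most one cycle. With two simple poles there can be infinitely
many. The rings are produced by \dfn{antipodal return maps}, and are
excluded by a length-area argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{s1}

The maximum principle has the following well known consequence
(see \cite{Be}):

\begin{quote}
{\it An entire function has no Herman ring.}
\end{quote}

Throughout, $f:\C\to\Chat$ will be a transcendental meromorphic function, so
that every pole belongs to the Julia set. A \dfn{Herman ring} is a periodic
Fatou component on which the first return map is conformally conjugate to an
irrational rotation of an annulus of finite modulus. The same principle shows
that every cycle of rings contains a ring which surrounds a pole. How many
cycles can a given number of poles support?

A rational map of degree $d$ has at most $d-2$ cycles of rings, by Shishikura
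\cite{Sh1}. In the transcendental case the following is known. (For a survey,
see \cite{CGN}.)
\smallskip

$\bullet$ Dom\'inguez and Fagella \cite{DF} proved that a function with $p$
poles has at most $p$ rings {\it of period one}, and that this bound is sharp.
\smallskip

$\bullet$ Fagella and Peter \cite{FP} showed that one pole is enough for a
cycle of any given period. Explicit formulas for functions with periodic
rings were found by Yang \cite{Ya}.
\smallskip

$\bullet$ Zheng \cite{Zh} proved that a function with finitely many singular
values has only finitely many rings, and constructed a meromorphic function
with infinitely many.
\smallskip

As far as we know, it has remained open whether the bound of Dom\'inguez and
Fagella extends to cycles of all periods, and even whether a function with
finitely many poles must have finitely many rings. We will see that both
statements are false. In fact we will determine the largest possible number
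$H(p)$ of cycles for a function with $p$ poles, counted with multiplicity:
$$ H(0)=0,\qquad H(1)=1,\qquad H(p)=\infty\quad{\rm for}\quad p\ge 2. $$

The use of symmetry is suggested by the work of Bonifant, Buff and Milnor \cite{BBM} on cubic
rational maps which commute with the antipodal map $z\mapsto-1/\overline z$.
They observe that Herman rings are abundant in this real family, where the
symmetry interchanges the two ends of a ring. Our Lemma~\ref{L-anti} has an analogue in their Fjord Theorem, which is proved
by looking at one periodic orbit from both ends, and using a uniqueness
statement to identify the two views. A transcendental function cannot commute
with the antipodal map. However, it can commute with complex conjugation, and
if it has a pair of conjugate poles, then a rotated antipodal map can appear
as half of a return map. Comparing the two views of such a return map, we
will show that one real condition suffices to keep a ring in existence. The
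upper bounds use a second idea from \cite[Theorems 2.1 and 6.1]{BBM}: count
preimages to find a region which is mapped conformally, and then compare
extremal lengths.

\subsection*{\bf Outline of the Main Ideas and Results.}

In Section~\ref{s2} we attach a sign to the core curve of each ring, and prove
a length-area statement (Lemma~\ref{L-holes}) which is the source of all of
the upper bounds. Its first consequence is that each period can occur only
finitely often.
\medskip

{\bf (Theorem \ref{T-per}.)}
{\it If $f$ has $p\ge1$ distinct poles, then at most $(4p-1)^n$ Herman rings
have period dividing $n$.}
\medskip

In Section~\ref{s3} we combine this lemma with a study of the first return to
the pole.
\medskip

{\bf (Theorem \ref{T-one}.)}
{\it If $f$ has only one pole, and if this pole is simple, then at most one
Herman ring surrounds it. In particular, there is at most one cycle of rings.}
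\medskip

Section~\ref{s4} studies antiholomorphic maps close to a rotated antipodal
map, and finds a real hypersurface of such maps whose squares are
linearizable (Lemma~\ref{L-anti}). In Section~\ref{s5} we use this to add
rings one at a time, without adding any poles.
\medskip

{\bf (Theorem \ref{T-two}. Two Pole Theorem.)}
{\it For each $p\ge2$ there is a real transcendental meromorphic function with
exactly $p$ poles, all simple, which has a Herman ring of period
$3\cdot2^k-2$ for every $k\ge1$. The rotation numbers of these rings can be any
prescribed Diophantine numbers.}
\medskip

The two classical linearization theorems which we need are stated in the
Appendix.

\section{Core Curves and Their Holes}\label{s2}

For a Jordan curve $\eta\subset\C$, let $D(\eta)$ be the bounded component of
its complement. We say that $\eta$ \dfn{surrounds} the points of $D(\eta)$,
or that these points lie inside $\eta$. Each Herman ring has a \dfn{core curve},
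namely the invariant circle which divides it into two annuli of equal modulus.
Since $f$ maps each ring of a cycle conformally onto the next, it maps core
curves to core curves.

\begin{definition}
A Jordan curve $\eta\subset\C$ is \dfn{precore} if some iterate $f^{\circ n}$,
with $n\ge0$, is holomorphic and injective near $\eta$ and maps it onto a core
curve. Its \dfn{sign} $\eps(\eta)$ is $+1$ or $-1$ according as
$f:\eta\to f(\eta)$ preserves or reverses the counterclockwise orientation.
We call $\eta$ \dfn{positive} or \dfn{negative} accordingly.
\end{definition}

The image of a precore curve is precore, its forward orbit is a finite set of
curves, and a periodic precore curve is a core curve. For large $n$, a precore
curve is a connected component of the preimage under $f^{\circ n}$ of a core
curve. Hence any two precore curves are disjoint or equal.

Suppose that the precore curve $\eta$ surrounds $P(\eta)$ poles, counted with
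multiplicity. By the argument principle, the number of preimages in $D(\eta)$
of a point $w\notin f(\eta)$ is
\begin{equation}\label{E-count}
 P(\eta)+\eps(\eta)\,{\bf 1}_{D(f(\eta))}(w).
\end{equation}

\begin{lem}\label{L-count}
Let $\eta$ and $\eta'$ be precore curves.
\begin{itemize}
\item[{\bf(a)}] If $\eta$ surrounds no pole, then it is positive, and $f$ maps
$\overline D(\eta)$ injectively onto $\overline D(f(\eta))$.

\item[{\bf(b)}] Suppose that $\eta$ lies inside $\eta'$, that the two curves have
the same sign, and that there is no pole between them. Then $f$ maps the
closed annulus between them injectively onto the closed annulus between their
images. The order of nesting is preserved if the curves are positive, and
reversed if they are negative.

\item[{\bf(c)}] In every cycle of core curves, some curve surrounds a pole.
\end{itemize}
In {\bf(a)} and {\bf(b)}, the map $f$ is holomorphic and injective in a
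neighborhood of the closed set in question.
\end{lem}

\begin{proof}[\bf Proof]
Part (a) follows at once from (\ref{E-count}). In (b), the number of preimages
of $w$ in the open annulus is
$$\eps(\eta)\big({\bf 1}_{D(f(\eta'))}(w)-{\bf 1}_{D(f(\eta))}(w)\big).$$
This function is non-negative and not identically zero. Therefore the images
are nested as stated, and the function is the indicator of the annulus
between them. Since $f$ is open, no interior point maps to either image
curve, and (b) follows. In both cases $f$ is locally injective along the
boundary, which gives the last assertion.

If (c) failed, then by (a) the first return map would carry the inside of a
core curve onto itself. This disk would lie in the Fatou set, although it
contains the inner boundary of the ring.
\end{proof}

\begin{definition}
By a \dfn{region} we will mean a bounded domain
$$\Omega=\Chat\ssm(B_0\cup\cdots\cup B_m),\qquad m\ge1,$$
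where the $B_j$ are disjoint closed Jordan disks bounded by precore curves.
These disks are the \dfn{holes} of $\Omega$. One of them contains $\infty$.
\end{definition}

If an iterate $R$ of $f$ is holomorphic and injective near $\overline\Omega$,
then $R(\Omega)$ is a region with the same number of holes.

\begin{lem}\label{L-holes}
In this situation, at least two of the holes of $\Omega$ fail to be holes of
$R(\Omega)$. In particular, an annular region has no hole in common with its
image.
\end{lem}

\begin{proof}[\bf Proof]
Suppose to the contrary that the holes of $R(\Omega)$ are $B_1,\ldots,B_m$,
together with one further disk $B'$.
\smallskip

{\bf First Step (Making the odd holes meet).}
If $B'$ is disjoint from $B_0$, then it is contained in $\Omega$, and we can
replace $\Omega$ by $\Omega\ssm B'$. The holes of this new region are
$B_0,B_1,\ldots,B_m,B'$, and the holes of its image are
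$B_1,\ldots,B_m,B',R(B')$. Thus we are in the same situation, with $R(B')$ in
place of $B'$. This cannot be repeated forever, since the disks
$B',R(B'),\ldots$ would be pairwise disjoint, while the curve $\partial B'$ has
a finite orbit. Hence we may assume that $B'$ meets $B_0$.

The boundaries of these two disks are disjoint or equal, and both disks miss
$B_1$. Therefore either $B'=B_0$, or one of the two lies in the interior of the
other.
\smallskip

{\bf Second Step (Length and area).}
For each hole of a region, consider the extremal length of the family of arcs
in the region which join this hole to the union of the other holes. Let
$\ell(\Omega)$ be the sum of these numbers over all holes. This is a finite
conformal invariant. Now enlarge one hole $B$ to a hole $\widetilde B$ which
contains it in its interior. By the comparison principle, no term of the sum
increases. By the series law, the term belonging to $B$ decreases by at least
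the modulus of the annulus between $B$ and $\partial\widetilde B$. (See
\cite[Chapter 4]{Ah} for both rules.) Thus $\ell$ strictly decreases. Since
$\ell(R(\Omega))=\ell(\Omega)$, we must have $B'=B_0$.
\smallskip

{\bf Third Step (Equality).}
Now $R(\Omega)=\Omega$, so $\Omega$ lies in the Fatou set by Montel's theorem.
Its boundary curves are permuted by $R$, hence are core curves. It follows
that the connected set $\overline\Omega$ lies in a single Fatou component and
contains at least two core curves, which is impossible.
\end{proof}

\begin{remark}
A region which is carried conformally onto a larger or smaller copy of itself
is an analogue of a Levy cycle. Moduli were used in a related way by
Shishikura \cite{Sh2} to restrict the configurations of rings of a rational
map.
\end{remark}

\begin{theorem}\label{T-per}
If $f$ has $p\ge1$ distinct poles, then at most $(4p-1)^n$ Herman rings have
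period dividing $n$.
\end{theorem}

\begin{proof}[\bf Proof]
Define the \dfn{symbol} of a core curve to be its sign, together with the set
of poles which it surrounds. Any two of these sets are nested or disjoint, so
at most $2p-1$ of them are non-empty. A curve which surrounds no pole is
positive. Hence there are at most $4p-1$ symbols.

Suppose that two distinct core curves are fixed by $f^{\circ n}$, and that their
images under $f^{\circ j}$ have the same symbol for $0\le j<n$. By
Lemma~\ref{L-count}(c), after replacing both by forward images, we may assume
that they surround a pole. They are then nested. Applying
Lemma~\ref{L-count}(b) $n$ times, we see that $f^{\circ n}$ maps the annulus between
them injectively onto itself. This contradicts Lemma~\ref{L-holes}. Thus a
ring is determined by its first $n$ symbols.
\end{proof}

We will also need a way of recognizing rings.

\begin{lem}\label{L-rec}
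Let $\gamma\subset\C$ be an analytic Jordan curve which surrounds a pole, and
which has exact period $n$ under $f$. If $f^{\circ n}$ is conformally conjugate
to an irrational rotation near $\gamma$, then $\gamma$ lies in a Herman ring of
period $n$.
\end{lem}

\begin{proof}[\bf Proof]
The curve has a bounded invariant neighborhood, so it lies in a periodic Fatou
component $U$. The iterates of $f^{\circ n}$ do not converge to a constant on
$U$. By the classification of periodic components \cite{Be}, it follows that
$U$ is a Siegel disk or a Herman ring. It is not simply connected, since it
contains $\gamma$ but not the pole. Finally, $\gamma$ must be one of the
invariant circles of the ring $U$, so it has the same period as $U$.
\end{proof}

\section{Functions with One Simple Pole}\label{s3}

\begin{theorem}\label{T-one}
If $f$ has only one pole, and if this pole is simple, then at most one Herman
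ring surrounds it. In particular, there is at most one cycle of rings.
\end{theorem}

\begin{example}
One cycle can certainly occur. For small $t\ne 0$, the function
$z+t/z+te^z$ is close to the identity near the unit circle. By
Theorem~\ref{T-AR}, it has a constant multiple which is conjugate to an
irrational rotation near an invariant curve surrounding the origin. This
curve lies in a Herman ring by Lemma~\ref{L-rec}. (Compare \cite{DF} and
\cite{FP}.)
\end{example}

Let $a$ be the pole. A precore curve will be called \dfn{enclosing} if it
surrounds $a$. Any two enclosing curves are nested.

\begin{lem}\label{L-partner}
Let $\eta$ be an enclosing curve.
\begin{itemize}
\item[{\bf(a)}] If $\eta$ is negative, then every enclosing curve inside it is
negative.

\item[{\bf(b)}] If $\eta$ is positive, then there is a negative enclosing curve
$\eta^-$ inside it, called its \dfn{partner}, with $f(\eta^-)=f(\eta)$. The open
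annulus $Y(\eta)$ between $\eta^-$ and $\eta$ is mapped into $D(f(\eta))$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof]
In case (a), Formula~(\ref{E-count}) shows that $f$ is injective on $D(\eta)$.
For a positive enclosing curve $\eta'$, the same formula shows that some values
are taken twice in $D(\eta')$. So no such curve lies inside $\eta$.

In case (b), let $\widetilde\eta$ be a curve just inside $\eta$, so that its image
lies just inside $f(\eta)$. By the argument principle, each point of
$\Chat\ssm\overline D(f(\widetilde\eta))$ has exactly one preimage in
$D(\widetilde\eta)$. This defines a univalent branch of $f^{-1}$ which sends
$\infty$ to $a$. Let $\eta^-$ be the image of $f(\eta)$ under this branch. Then
$D(\eta^-)$ maps onto the outside of $f(\eta)$, so $\eta^-$ is enclosing and
negative. By (\ref{E-count}), points outside of $f(\eta)$ have no other
preimages in $D(\eta)$. Since $f$ is open, it follows that
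$f(Y(\eta))\subset D(f(\eta))$.
\end{proof}

The main work lies in the following statement about a single cycle.

\begin{lem}\label{L-single}
Every cycle of core curves contains exactly one enclosing curve, and this
curve is positive.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{T-one} (assuming Lemma~\ref{L-single})]
Suppose that there are two enclosing core curves, with $\eta$ inside $e$. Both are
positive. Let $\Omega$ be the annulus between them, and let $n+1$ be the period
of $e$. By Lemma~\ref{L-count}(b), $f$ maps $\overline\Omega$ injectively onto a
closed annulus with outer boundary $f(e)$. None of the curves
$f(e),\ldots,f^{\circ n}(e)$ is enclosing, so $f^{\circ n}$ maps
$\overline D(f(e))$ injectively onto $\overline D(e)$. Thus $\Omega$ and
$f^{\circ(n+1)}(\Omega)$ have the hole $\Chat\ssm D(e)$ in common, contradicting
Lemma~\ref{L-holes}. The last assertion of the theorem follows from
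Lemma~\ref{L-count}(c).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{L-single}]
Fix a cycle $\Gamma$ of core curves. List its negative enclosing curves, together
with the partners of its positive enclosing curves. Let $\sigma$ be the
innermost curve on this list, let $E=f(\sigma)\in\Gamma$, and let $e_0$ be the curve
of $\Gamma$ which maps onto $E$. Thus $e_0$ is enclosing, and $\sigma$ is either
$e_0$ or its partner.

Call an enclosing curve $\eta$ \dfn{admissible} if $f(\eta)\subset\overline D(E)$.
By Lemma~\ref{L-count}(b), every curve on the list is admissible, and hence so
is every enclosing curve of $\Gamma$.

Let $n\ge0$ be the least integer for which $f^{\circ n}(E)$ is enclosing, and set
$$R=f^{\circ(n+1)},\qquad e_j=R^{\circ j}(e_0)\in\Gamma.$$
By Lemma~\ref{L-count}(a), $f^{\circ n}$ maps $\overline D(E)$ injectively onto
$\overline D(e_1)$. Hence $R$ is holomorphic and injective near the closed
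annulus between any two admissible curves of the same sign. It preserves
their order of nesting if they are positive, and reverses it if they are
negative. We will repeatedly use the following consequence.

\begin{quote}
$(*)$ {\it There do not exist negative admissible curves $\eta_0$ and $\eta_1$,
with $\eta_0$ inside $\eta_1$, such that $R(\eta_0)=\eta_1$.}
\end{quote}

\noindent
Indeed, the annulus between such curves and its image under $R$ would both
have $\eta_1$ as outer boundary, contrary to Lemma~\ref{L-holes}.

If $e_1=e_0$, then $e_0$ is the only enclosing curve of $\Gamma$. It is
positive, since both the rotation $R|_{e_0}$ and the map $f^{\circ n}|_E$ preserve
orientation. So it suffices to assume that $e_1\ne e_0$ and to find a
contradiction.

In this case $f(e_1)$ lies inside $E$, and so $e_2$ lies inside $e_1$. If
$e_1$ were negative, then it would surround $\sigma$, and the pair $(\sigma,e_1)$
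would contradict $(*)$. Thus $e_1$ is positive. If $e_2$ is also positive and
enclosing, then $e_3$ lies inside $e_2$, and so on. Since $\Gamma$ is finite, we
arrive at a positive enclosing curve $\beta=e_j\subset\overline D(e_1)$ whose
image $\beta'=R(\beta)$ lies inside $\beta$, and is not a positive enclosing
curve. Note that
$$R(\beta^-)=\beta'\qquad{\rm and}\qquad R\big(Y(\beta)\big)\subset D(\beta').$$
There are four possible positions for $\beta'$.
\smallskip

{\bf Case 1. The curve $\beta'$ is equal to $\beta^-$.}
Then two distinct curves of $\Gamma$ have the same image, which is impossible.
\smallskip

{\bf Case 2. It lies in $Y(\beta)$ and is not enclosing.}
Then $\overline D(\beta')\subset Y(\beta)$, so $R$ maps $\overline D(\beta')$ into
$D(\beta')$. This is impossible, since $\beta'$ is periodic.
\smallskip

{\bf Case 3. It lies in $Y(\beta)$ and is enclosing.}
Then $\beta'$ is negative and surrounds $\beta^-$. The pair $(\beta^-,\beta')$
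contradicts $(*)$.
\smallskip

{\bf Case 4. It lies inside $\beta^-$.}
Since $\beta'\ne e_1$, the curve $f(\beta^-)$ lies inside $E$, so $\beta^-$
surrounds $\sigma$. The map $R$ carries the annulus between $\sigma$ and $\beta^-$
conformally onto the annulus between $e_1$ and $\beta'$. The curve $\beta^-$ is an
essential curve in this second annulus. Let $\eta_0$ be its preimage in the
first one. Then $\eta_0$ is admissible and lies inside $\beta^-$, so it is
negative by Lemma~\ref{L-partner}(a). The pair $(\eta_0,\beta^-)$
contradicts $(*)$.
\smallskip

This completes the proof of Lemma~\ref{L-single} and Theorem~\ref{T-one}.
\end{proof}

\section{Antipodal Return Maps}\label{s4}

The obstruction $(*)$ concerns a curve which is turned inside out by a pole, and
then comes back to the same pole. The following example shows what changes
when it can go to the conjugate pole instead.

\begin{example}\label{E-model}
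Let $a\ne c$ be points of the upper half-plane. Define a map $g$ by
$$g(z)=c+\frac{1}{z-a}\quad{\rm near}~~a,\qquad
g(w)=\overline a+\overline\mu\,(w-c)\quad{\rm near}~~c,$$
and define it near $\overline a$ and $\overline c$ so that it commutes with complex
conjugation. Suppose that these four neighborhoods are disjoint and are large
enough for the compositions below to make sense. Then
$g^{\circ4}=h\circ h$, where $h(z)=\overline{g^{\circ2}(z)}$. In the coordinate
$\zeta=z-a$ we have
$$h(\zeta)=\mu/\overline\zeta,\qquad h\circ h(\zeta)=(\mu/\overline\mu)\,\zeta.$$
Up to a change of scale, $h$ is the antipodal map followed by a rotation. Its
square is a rotation for {\it every} value of $\mu$. If we had used the
holomorphic symmetry $z\mapsto -z$ instead of conjugation, then $h$ would be an
inversion of order two, and there could be no ring. (A cycle with two
inversions already appears in \cite{Sh1}.)
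\end{example}

We need a nonlinear version of this example. In the coordinate
$\zeta=e^{2\pi iz}$, a rotated antipodal map takes the form
$z\mapsto\overline z+\theta$ with $\theta$ real. Let $S_\delta$ be the strip
$|{\rm Im}\,z|<\delta$, and let $\cB_\delta$ be the Banach space of bounded
holomorphic functions on $S_\delta$ with period one. For $u\in\cB_\delta$, set
$$h_u(z)=\overline z+\theta+u(\overline z).$$

\begin{lem}\label{L-anti}
Let $\theta$ be Diophantine. There is a real valued $C^1$ function $\rho$, defined
near zero in $\cB_\delta$, with
$$\rho(0)=0\qquad{\it and}\qquad d\rho_0(v)={\rm Re}\int_0^1v(x)\,dx,$$
which has the following property. If $\rho(u)=0$, then there is a conformal
embedding $\ph$ of $S_{\delta/8}/\Z$ into $\C/\Z$ such that
$$h_u\circ h_u\big(\ph(z)\big)=\ph(z+2\theta).$$
Furthermore, $\ph$ tends uniformly to the identity as $u$ tends to zero.
\end{lem}

\begin{proof}[\bf Proof]
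We will first solve the problem with a complex parameter, and then show that
this parameter is real.
\smallskip

{\bf First Step (A complex parameter).}
For small $s\in\C$, set
$$G_s=(h_u+s)\circ(h_u+\overline s).$$
Writing $u^*(z)=\overline{u(\overline z)}$, we have $G_s(z)=z+2\theta+U(z)$, where
$$U(z)=2s+u^*(z)+u\big(z+\theta+s+u^*(z)\big).$$
The function $U=U(u,s)\in\cB_{\delta/2}$ is real analytic in $u$ and holomorphic
in $s$. Apply Theorem~\ref{T-AR} with the Diophantine number $2\theta$ and the
strip $S_{\delta/2}$. By (\ref{E-mean}), the derivative of $\lambda(U(u,s))$ at
$(0,0)$ in the direction $(v,\dot s)$ is
$$2\dot s+2\,{\rm Re}\int_0^1v(x)\,dx.$$
By the implicit function theorem, the equation $\lambda(U(u,s))=0$ has a $C^1$
solution $s=s(u)$ with $s(0)=0$. For this value of $s$, there is a holomorphic map
$\ph$ on $S_{\delta/4}$, close to the identity and hence injective on
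$S_{\delta/8}$, with
$$G_s\circ\ph(z)=\ph(z+2\theta).$$
Setting $\rho(u)=-s(u)$, we obtain all of the assertions, provided that $s(u)$
is real.
\smallskip

{\bf Second Step (The view from the other side).}
The antiholomorphic map $k=h_u+\overline s$ satisfies
$k\circ G_s=G_{\overline s}\circ k$. Hence the map
$$\psi(z)=k\big(\ph(\overline z-\theta)\big),$$
which is holomorphic and close to the identity, satisfies
$G_{\overline s}\circ\psi(z)=\psi(z+2\theta)$. In other words, $\overline s$
solves the same linearization problem as $s$.
\smallskip

{\bf Third Step (Uniqueness).}
For real $x$, write $\ph^{-1}(\psi(x))=x+\chi(x)$, where $\chi$ has period one.
The two conjugacy equations give
$$\chi(x+2\theta)-\chi(x)=\ph^{-1}\circ G_{\overline s}\big(\psi(x)\big)-
\ph^{-1}\circ G_s\big(\psi(x)\big).$$
The expression $\ph^{-1}\circ G_\tau(\psi(x))$ is holomorphic in $\tau$. For $\tau$
on the segment from $s$ to $\overline s$, its derivative tends uniformly to $2$ as
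$u\to0$. Thus the right side equals $(\overline s-s)\big(2+o(1)\big)$, uniformly in
$x$. The left side has integral zero over $[0,1]$. Therefore $\overline s=s$
whenever $u$ is small.
\end{proof}

\section{The Two Pole Theorem}\label{s5}

A meromorphic function is \dfn{real} if it commutes with complex conjugation.
The rotation number of a ring will be measured along its counterclockwise
core curve.

\begin{theorem}\label{T-two}
Let $p\ge2$, and let $\alpha_1,\alpha_2,\ldots$ be Diophantine numbers. There is a
real transcendental meromorphic function with exactly $p$ poles, all simple,
which has a Herman ring of period $3\cdot2^k-2$ and rotation number $\alpha_k$ for
every $k\ge1$.
\end{theorem}

The function will be a limit of successive polynomial approximations, a method
which goes back in dynamics to Eremenko and Lyubich \cite{EL}. The difficulty
is that all of the cycles must pass around the same two poles. At each stage
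we will therefore keep an annulus in reserve around a pole, whose orbit leads
to a place where the function has not yet been prescribed.

Fix the point $a=3i$, the closed disk $\Delta=\{|z-a|\le2\}$, and the principal
part
$$\Pi(z)=\frac1{z-a}+\frac1{z-\overline a}+\sum_{j=1}^{p-2}\frac1{z-j}.$$
The mirror image of a set $X$ in the real axis will be denoted by $X^*$.

\begin{definition}
A \dfn{base} is a finite union $K$ of disjoint closed Jordan disks in the upper
half-plane, one of which is $\Delta$. Let $\cE(K)$ be the set of maps
$g=\Pi+e$ on $K$, where $e$ is continuous on $K$ and holomorphic in its interior.
We regard $\cE(K)$ as a real affine Banach space, using the supremum norm of $e$.
Each $g\in\cE(K)$ is extended to $K^*$ by the rule
$g(\overline z)=\overline{g(z)}$.
\end{definition}

The functions $\Pi+q$, with $q$ a real polynomial, are dense in $\cE(K)$. To see
this, apply Mergelyan's theorem on $K\cup K^*$, and replace the approximating
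polynomial $q(z)$ by $\big(q(z)+\overline{q(\overline z)}\big)/2$.

\begin{definition}
A \dfn{reserve} for $g\in\cE(K)$ is a triple $(A,N,Z)$. Here $A\subset\Delta$ is a
closed round annulus centered at $a$, the number $N\ge1$ is an integer, and $Z$ is
an open round disk in the upper half-plane whose closure misses $K$. We require
that:
\begin{itemize}
\item for $0\le j<N$, the set $g^{\circ j}(A)$ lies in the interior of
$K\cup K^*$ and contains no pole;
\item the map $g^{\circ N}$ is injective near $A$, carries $A$ into $Z$, and
reverses the orientation of the circles in $A$ centered at $a$.
\end{itemize}
A reserve for $g$ is also a reserve for every nearby element of $\cE(K)$.
\end{definition}

\begin{definition}
A \dfn{gauge of type} $(n,\alpha)$ is a real valued $C^1$ function $\rho$ on an open
subset of $\cE(K)$ with the following property. Whenever $f$ is the sum of
$\Pi$ and a real transcendental entire function, and $\rho(f|_K)$ is defined and
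equal to zero, the function $f$ has a Herman ring of period $n$ and rotation
number $\alpha$.
\end{definition}

By restricting maps to $K$, we can also regard $\rho$ as a gauge for any larger
base. The inductive step is the following.

\begin{lem}\label{L-ext}
Suppose that $g_0\in\cE(K)$ has a reserve $(A,N,Z)$. Let $\alpha$ be Diophantine, and
let $Z'$ be an open round disk in the upper half-plane whose closure misses
$K\cup Z$. Then there is a base $K'=K\cup L_1\cup L_2$, with $L_1,L_2\subset Z$, and
an extension $g\in\cE(K')$ of $g_0$, such that:
\begin{itemize}
\item[{\bf(a)}] $g$ has a reserve of the form $(A',\,2N+2,\,Z')$;

\item[{\bf(b)}] there is a gauge $\rho$ of type $(2N+2,\alpha)$, defined near $g$,
with $\rho(g)=0$, whose derivative at $g$ is non-zero in some direction which
vanishes on $K$;

\item[{\bf(c)}] $g(L_1)$ contains $\overline a$, and $g(L_2)$ is contained in $Z'^*$.
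\end{itemize}
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{T-two} (assuming Lemma~\ref{L-ext})]
Set $N_k=3\cdot2^k-2$, so that $N_0=1$ and $N_{k+1}=2N_k+2$. We will construct
bases $K_0\subset K_1\subset\cdots$, increasing radii $r_k>k$, and functions
$f_k=\Pi+({\rm real~polynomial})$ with the following properties.

\begin{itemize}
\item[{\bf(1)}] The disk $|z|<r_k$ contains $K_k$ and the poles of $\Pi$. The map
$f_k\in\cE(K_k)$ has a reserve $(A_k,N_k,Z_k)$, where $\overline Z_k$ lies in
$|z|>r_k$.

\item[{\bf(2)}] For $1\le j\le k$ we have chosen a gauge $\rho_j$ of type
$(N_j,\alpha_j)$, and a closed ball $\cV_j\subset\cE(K_j)$ in its domain. The map
$f_k$ lies in the interior of $\cV_j$, and $\rho_j(f_k)=0$.

\item[{\bf(3)}] The differentials of $\rho_1,\ldots,\rho_k$ at $f_k$ are linearly
independent on $\cE(K_k)$.
\end{itemize}

To start, let $K_0=\Delta$, choose $r_0$ large, and let $Z_0$ be a disk of radius
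$3$ in the upper half-plane with center $c$ far from the origin. The map
$c+1/(z-a)$ belongs to $\cE(\Delta)$, and has a reserve $(A_0,1,Z_0)$ with
$A_0=\{1/2\le|z-a|\le1\}$. Let $f_0$ be any close enough approximation to it.

Suppose that stage $k$ is complete. Choose $r_{k+1}>r_k+1$ so that
$\overline Z_k$ lies in $|z|<r_{k+1}$, and choose a disk $Z_{k+1}$ in the upper
half-plane with closure in $|z|>r_{k+1}$. Lemma~\ref{L-ext}, applied to $f_k$,
$\alpha_{k+1}$ and $Z_{k+1}$, provides a base $K_{k+1}$, a map $g$, a reserve, and a
gauge $\rho_{k+1}$. Let $\cV_{k+1}$ be a closed ball of radius at most one about $g$,
contained in the domain of $\rho_{k+1}$. The map
$$\Lambda=(\rho_1,\ldots,\rho_{k+1})$$
is $C^1$ near $g$ in $\cE(K_{k+1})$, and vanishes at $g$. Its first $k$ components
depend only on the restriction to $K_k$. Hence $d\Lambda_g$ is surjective, by (3)
together with Lemma~\ref{L-ext}(b). By density, there are real polynomials
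$q_1,\ldots,q_{k+1}$ on whose span $d\Lambda_g$ is an isomorphism.

The disk $|z|\le r_k$ and the disks $L_1,L_2,L_1^*,L_2^*$ are pairwise disjoint.
By Mergelyan's theorem, there are real polynomials $P_m$ which tend uniformly
to zero on the first of these disks, and to $g-f_k$ on the other four. Thus
$f_k+P_m\to g$ in $\cE(K_{k+1})$. By the implicit function theorem, for large $m$
there are real numbers $x_{m,1},\ldots,x_{m,k+1}$, tending to zero as
$m\to\infty$, such that
$$\Lambda\Big(f_k+P_m+\sum_jx_{m,j}\,q_j\Big)=0.$$
Let $f_{k+1}$ be the function in parentheses, for a large value of $m$. All of
the other requirements in (1), (2), (3) are open conditions which $g$ satisfies,
so they hold for $f_{k+1}$. We can also arrange that
$$|f_{k+1}-f_k|<2^{-k}\qquad{\rm for}\qquad|z|\le r_k.$$

It follows that the polynomials $f_k-\Pi$ converge locally uniformly to a real
entire function. Let $f$ be the sum of $\Pi$ and this limit. Then $f$ lies in each
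closed ball $\cV_j$, and $\rho_j(f)=0$ by continuity. The disks $L_1$ and $L_2$
introduced at stage $j$ tend to infinity with $j$. By Lemma~\ref{L-ext}(c), the
function $f$ comes within distance one of $\overline a$ on the first of them, while
$|f|\ge r_j-1$ on the second. Thus $f$ has no limit at infinity, and so it is
transcendental. By the definition of a gauge, it has all of the required
rings.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{L-ext}]
Write $F=g_0^{\circ N}$, and let $J=\{|z-a|=r\}$ be a circle in the interior of $A$.
It divides the rest of $A$ into an inner part $A^{\rm in}$ and an outer part
$A^{\rm out}$. The image $C=F(J)$ is an analytic Jordan curve in $Z$. Since $F$ is
injective on $A$ and reverses the orientation of $J$, it maps $A^{\rm out}$ inside
$C$, and $A^{\rm in}$ outside $C$.

Choose a closed round annulus $A'\subset A^{\rm out}$ centered at $a$. Let $B$ be
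the closed disk bounded by the image under $F$ of its inner boundary. Then
$$F(A')\subset B\subset D(C).$$

We will map $D(C)$ onto the disk bounded by $J^*$, as in Example~\ref{E-model}. This
time, however, the map will be chosen far off center, so that $B$ is carried
away from the pole.
\medskip

{\bf First Step (Closing up a cycle).}
Choose a conformal isomorphism $M$ from $D(C)$ to the unit disk. It extends
conformally across $C$. For $t\in\R$, set
$$G_t=\overline a+re^{2\pi it}M.$$
After composing $M$ with a suitable automorphism of the unit disk, we may assume
that $M(B)$ is as close to the unit circle as we like. In particular, we may
assume that $G_t(B)^*$ lies in the interior of $A^{\rm in}$ for every $t$.

The map $h_t(z)=\overline{G_t(F(z))}$ is antiholomorphic near $J$, and restricts to an
analytic diffeomorphism of $J$. This diffeomorphism preserves orientation, since
both $F$ and complex conjugation reverse it. Furthermore,
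\begin{equation}\label{E-rot}
h_t-a=e^{-2\pi it}(h_0-a).
\end{equation}
Hence the rotation number of $h_t|_J$ takes every value as $t$ varies. Fix
$t$ so that it equals the Diophantine number $\theta=\alpha/2$, and write $G=G_t$ and
$h=h_t$. By Theorem~\ref{T-HY}, there is an orientation preserving analytic
diffeomorphism $\kappa:\R/\Z\to J$ which conjugates the translation by $\theta$ to
$h$. It extends conformally to a strip about the real axis, and there the
identity theorem gives
\begin{equation}\label{E-glide}
\kappa^{-1}\circ h\circ\kappa(z)=\overline z+\theta.
\end{equation}

{\bf Second Step (Renewing the reserve).}
The set $B'=F\big(G(B)^*\big)$ is a closed Jordan disk in $Z$. Since
$G(B)^*\subset A^{\rm in}$, it is disjoint from $\overline D(C)$. Choose disjoint
closed Jordan disks $L_1,L_2\subset Z$ which contain $\overline D(C)$ and $B'$ in their
respective interiors, with $G$ holomorphic near $L_1$. Define $g$ to be $g_0$ on
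$K$, to be $G$ on $L_1$, and to be an injective affine map into $Z'^*$ on $L_2$.
Assertion (c) is then clear.

Since $g$ commutes with conjugation, the orbit of $A'$ under $g$ can be followed
through the diagram
$$A'\xrightarrow{~g^{\circ N}~}B\xrightarrow{~g~}G(B)
\xrightarrow{~g^{\circ N}~}B'^*\xrightarrow{~g~}Z'.$$
Here $G(B)\subset A^*$. Thus, until its last step, this orbit stays in the interior
of $K'\cup K'^*$ and avoids the poles. The first arrow is injective near $A'$ and
reverses the orientation of circles. Each of the other three is holomorphic and
injective near a closed disk, and so preserves the orientation of the Jordan
curves in that disk. This proves (a).
\medskip

{\bf Third Step (The gauge).}
Choose $\delta$ so small that $\kappa$ is a conformal embedding of
$S_{2\delta}/\Z$, that the closed annulus $X=\kappa(\overline S_\delta)$ lies in $A$,
and that $F(X)$ lies in the interior of $L_1$. For $\widetilde g$ close to $g$ in
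$\cE(K')$, the antiholomorphic map
$$\widetilde h(z)=\overline{\widetilde g^{\,\circ(N+1)}(z)}$$
is defined near $X$ and is close to $h$. By (\ref{E-glide}) we can write
$$\kappa^{-1}\circ\widetilde h\circ\kappa(z)=\overline z+\theta+u(\overline z),$$
where $u\in\cB_\delta$ depends real analytically on $\widetilde g$, and vanishes for
$\widetilde g=g$. Define $\rho(\widetilde g)$ to be the number $\rho(u)$ of
Lemma~\ref{L-anti}.

To check that this is a gauge, let $f$ be the sum of $\Pi$ and a real
transcendental entire function, with $f|_{K'}$ close to $g$ and $\rho(f)=0$. Since $f$
is real, we have $f^{\circ(2N+2)}=\widetilde h\circ\widetilde h$ near $J$. By
Lemma~\ref{L-anti}, this map is conformally conjugate to the rotation by
$2\theta=\alpha$ near the curve $\gamma=\kappa\circ\ph(\R/\Z)$. This curve is close to
$J$, so it surrounds $a$. Both $\gamma$ and $\widetilde h(\gamma)$ lie in $X$. Hence,
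for $0\le j\le2N+1$, the curve $f^{\circ j}(\gamma)$ lies in $L_1$ when $j=N$, in
$L_1^*$ when $j=2N+1$, and in $K\cup K^*$ otherwise. It follows that $\gamma$ has exact
period $2N+2$. By Lemma~\ref{L-rec}, it lies in a Herman ring with this period and
with rotation number $\alpha$.
\medskip

{\bf Fourth Step (Transversality).}
Now vary $g$ by changing the parameter $t$ in $G_t$ on $L_1$, leaving it unchanged
on $K\cup L_2$. The corresponding maps $\widetilde h$ are the maps $h_t$. By
(\ref{E-rot}), increasing $t$ moves every point $h_t(z)$, $z\in J$, clockwise along
$J$ with non-zero speed. Thus the derivative $v=\partial u/\partial t$ is real and
strictly negative on the real axis, and the derivative of $\rho$ in this direction
is
$${\rm Re}\int_0^1v(x)\,dx<0.$$
This proves (b), and completes the proof of Lemma~\ref{L-ext} and
Theorem~\ref{T-two}.
\end{proof}

\begin{remark}{\bf The periods must grow.}
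By Theorem~\ref{T-per}, in any example with finitely many poles and infinitely many
cycles, the periods tend to infinity. We do not know how slowly they can grow.
\end{remark}

\begin{remark}{\bf What about one multiple pole?}
Theorems~\ref{T-one} and \ref{T-two} determine $H(p)$ for every $p\ge1$. They do not
decide whether a function with a single pole of order two or more can have
infinitely many rings. Lemma~\ref{L-partner} requires the pole to be simple, while
the construction above requires two distinct poles.
\end{remark}

\appendix
\section{Linearization near an invariant circle}

A real number $\alpha$ is \dfn{Diophantine} if there are constants $c,\tau>0$ such
that $|\alpha-m/n|\ge c\,n^{-\tau}$ for all integers $m$ and $n\ge1$. This property
passes to $2\alpha$ and to $\alpha/2$. The first result which we use is global. (See
\cite{He} and \cite{Yo}.)

\begin{theorem}[\bf Herman and Yoccoz]\label{T-HY}
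An orientation preserving real analytic circle diffeomorphism with Diophantine
rotation number is conjugate to a rotation by an orientation preserving real
analytic diffeomorphism.
\end{theorem}

The second is local, but allows complex perturbations, which need not preserve the
circle. It goes back to Arnold \cite{Ar}. The holomorphic dependence on the
perturbation, together with an extension to Brjuno numbers, can be found in Risler
\cite{Ri}. The space $\cB_\delta$ is defined in \S\ref{s4}.

\begin{theorem}[\bf Arnold and Risler]\label{T-AR}
Let $\alpha$ be Diophantine and let $\delta>0$. On some neighborhood of zero in
$\cB_\delta$ there are holomorphic maps $U\mapsto\lambda(U)\in\C$ and
$U\mapsto w_U\in\cB_{\delta/2}$, both vanishing at zero, such that $\ph=\id+w_U$
satisfies
$$\ph(z)+\alpha+U\big(\ph(z)\big)-\lambda(U)=\ph(z+\alpha)\qquad{\it for}\quad
z\in S_{\delta/2}.$$
\end{theorem}

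Differentiating this identity at $U=0$ in a direction $V$, and integrating over
$[0,1]$, we find that
\begin{equation}\label{E-mean}
d\lambda_0(V)=\int_0^1V(x)\,dx.
\end{equation}

\end{document}
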